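\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ddb}{\sqrt{-1}\,\partial\bar\partial}

\begin{document}

\title[Positive holomorphic sectional curvature on Hirzebruch manifolds]
{Positive holomorphic sectional curvature on Hirzebruch manifolds: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Yang and Zheng proved that every K\"ahler class of a Hirzebruch manifold
$M_{n,k}$ contains a metric of positive holomorphic sectional curvature
($H>0$). We give a short proof by calculus. The K\"ahler potential is the
minimum of an explicit convex function of two variables, and one Taylor
expansion of this minimum shows both that it defines a metric and that $H>0$.
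The proof needs no boundary conditions, no differential inequalities, and no
theory of K\"ahler reduction.

As a complement, we show that Hitchin's metrics acquire $H>0$ in every class
when an arithmetic mean in their definition is replaced by the power mean of
order $2k+1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On a K\"ahler manifold $(M,J,g)$, the holomorphic sectional curvature in the
direction of a nonzero tangent vector $X$ is
\[
H(X)=\frac{R(X,JX,JX,X)}{|X|^4}.
\]
For compact $M$ the condition $H>0$ is restrictive. It makes $M$ simply
connected (Tsukamoto \cite{Tsukamoto}), and indeed projective and rationally
connected (Heier--Wong \cite{HW}, X.~Yang \cite{YangX}). On the side of
examples, Hitchin \cite{Hitchin} found such metrics on all Hirzebruch
surfaces. His formula defines a metric in each K\"ahler class, but this metric
has $H>0$ only when the fibers are small enough; see
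Alvarez--Chaturvedi--Heier \cite{ACH}.

This paper concerns the main theorem of Yang and Zheng \cite{YZ}, which removes
the restriction on the class and holds in all dimensions.

\begin{theorem}[Yang--Zheng \cite{YZ}]\label{main}
Let $n\ge2$ and $k\ge1$. Every K\"ahler class of the Hirzebruch manifold
$M_{n,k}=\mathbb P(\mathcal O(k)\oplus\mathcal O)\to\mathbb{CP}^{n-1}$
contains a K\"ahler metric with $H>0$.
\end{theorem}

We know of three earlier routes to this result. The original proof uses
Calabi's ansatz \cite{Calabi}. A $U(n)$-invariant metric is encoded by a
function of one variable subject to boundary conditions, and $H>0$ becomes the
system $A>0$, $C>0$, $2B+\sqrt{AC}>0$ for three curvature components. This
system is solved by estimates on polynomials of high degree.

Wang \cite[Theorem 4.3]{Wang} shortened the last step considerably. He keeps
the boundary conditions and the curvature formulas, and checks the three
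inequalities for the rational function that encodes Guillemin's canonical
toric metric \cite{Guillemin}.

Zhang \cite[Theorem 3.1]{Zhang}, on the way to constructing metrics with $H>0$
on all rational surfaces, proved the more general result that compact K\"ahler
reductions of flat space have $H>0$. Following Kobayashi \cite{Kobayashi}, he
applies the Gauss equation to a level set of the moment map and O'Neill's
formula to its quotient. Theorem \ref{main} follows once the reduction theorems
have supplied the K\"ahler structure, and toric geometry has identified the
complex manifold and the class.

Our proof works directly with a potential on $M_{n,k}$. In homogeneous
coordinates $(z,w_0,w_1)$, recalled in Section \ref{review}, we set
\begin{equation}\label{Phi}
\Phi(z,w_0,w_1)=\min_{t\in\mathbb R^2}
\Big(e^{t_1}|z|^2+e^{t_2}|w_0|^2+e^{t_2-kt_1}|w_1|^2-\alpha t_1-\beta t_2\Big),
\end{equation}
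where $\alpha,\beta>0$ are the coordinates of the given K\"ahler class. At
$t=0$ the bracket is the Euclidean potential. Around any point of $M_{n,k}$
there is a linear chart on which taking the minimum lowers the Euclidean
potential by a positive quartic, up to terms of higher order. This says at once
that $\ddb\Phi$ is a metric and that it has $H>0$.

The argument treats all points alike, so there is no boundary analysis and no
system of inequalities to solve. The complex manifold is fixed from the start
and the class is visible from the homogeneity of $\Phi$, so no reduction
theorem, submersion formula or toric classification is used. Apart from
calculus, we need only the coordinate formula for curvature and the standard
description of $H^2(M_{n,k},\mathbb R)$.

The ingredients have a history. The metric defined by \eqref{Phi} is, up to
normalization, the canonical one studied by Wang and Zhang, and the formula
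\eqref{H} that we reach is a case of \cite[Lemma 3.3]{Zhang}. Neither fact is
used below. Describing a quotient and its potential by extremizing along orbits
goes back to Kempf--Ness \cite{KN} and
Hitchin--Karlhede--Lindstr\"om--Ro\v cek \cite{HKLR}. Physicists know the
quartic correction as the effect of integrating out heavy vector multiplets;
see \cite[Section 7.1]{GS}. Our contribution is to show that this one expansion
suffices for the whole theorem.

The potential \eqref{Phi} is implicit, and one may ask for metrics given by a
closed formula. We answer this with a small change in Hitchin's metrics
(Proposition \ref{power}). The resulting examples appear to be new.

The plan of the paper is as follows. Section \ref{prelim} recalls how to read
$H$ from a potential. Section \ref{proof} proves Theorem \ref{main}. Section
\ref{closed}, which that proof does not use, gives the closed formula.

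\section{Holomorphic sectional curvature: a preliminary lemma}\label{prelim}

Let $\ddb\varphi$ be a K\"ahler form on an open subset of $\mathbb C^n$, so
that $g_{i\bar j}=\varphi_{i\bar j}$. Let subscripts $v$ and $\bar v$ denote
derivatives along a constant $(1,0)$-vector $v$ and its conjugate. The
coordinate formula for the curvature tensor gives
\begin{equation}\label{curv}
g(v,\bar v)^2\,H(v)=R_{v\bar vv\bar v}
=-\varphi_{vv\bar v\bar v}
+\sum_{i,j}g^{i\bar j}\,\varphi_{vv\bar j}\,\varphi_{i\bar v\bar v}.
\end{equation}
We use the following standard consequence.

\begin{lemma}\label{jet}
Let $\varphi$ be a smooth real function near $0\in\mathbb C^n$ with
\[
\varphi(v)=h(v)+|v|^2-Q(v)+O(|v|^5),
\]
where $h$ is real affine and $Q$ is a polynomial of bidegree $(2,2)$ in
$(v,\bar v)$. Then $\ddb\varphi$ is a K\"ahler form near $0$, and at $0$ it has
$H(v)=4Q(v)/|v|^4$.
\end{lemma}

\begin{proof}
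At $0$ we have $\varphi_{i\bar j}=\delta_{ij}$, and all third derivatives of
$\varphi$ vanish. Since $Q(\zeta v)=|\zeta|^4Q(v)$ for $\zeta\in\mathbb C$, we
also have $\varphi_{vv\bar v\bar v}(0)=-4Q(v)$. Now apply \eqref{curv}.
\end{proof}

\section{K\"ahler metrics with $H>0$ in every class}\label{proof}

We first describe the K\"ahler classes of $M=M_{n,k}$ through Hitchin's
potential. Then we check that \eqref{Phi} is a smooth potential for the same
class, and finally we expand it.

\subsection{A review of Hitchin's potential}\label{review}

Identify $M$ with $\mathbb P(\mathcal O(-k)\oplus\mathcal O)$. A point
$p=(z,w_0,w_1)$ of
$\Omega=(\mathbb C^n\setminus0)\times(\mathbb C^2\setminus0)$ determines the
line spanned by $(w_1z^{\otimes k},w_0)$ over $[z]\in\mathbb{CP}^{n-1}$, and
hence a point $[p]\in M$. This makes $\Omega\to M$ a holomorphic principal
$(\mathbb C^*)^2$-bundle, with action
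\[
(\lambda,\mu)\cdot(z,w_0,w_1)=(\lambda z,\ \mu w_0,\ \lambda^{-k}\mu w_1).
\]

Consider the divisors $F=\{z_1=0\}$, $E_0=\{w_1=0\}$ and
$E_\infty=\{w_0=0\}$. By the Leray--Hirsch theorem, every class in
$H^2(M,\mathbb R)$ has the form
\begin{equation}\label{class}
2\pi\big(\alpha[F]+\beta[E_\infty]\big).
\end{equation}
Its integrals over a line in $E_0$ and over a fiber are $2\pi\alpha$ and
$2\pi\beta$. So a K\"ahler class has $\alpha,\beta>0$, and we fix such a pair
from now on.

Suppose that a smooth function $\Psi:\Omega\to\mathbb R$ satisfies
\begin{equation}\label{homog}
\Psi\big((\lambda,\mu)\cdot p\big)=\Psi(p)+\alpha\log|\lambda|^2+\beta\log|\mu|^2 .
\end{equation}
Its pull-backs by two local holomorphic sections of $\Omega\to M$ differ by a
pluriharmonic function. Applying $\ddb$ to these pull-backs therefore gives a
closed real $(1,1)$-form $\omega_\Psi$ on $M$. Hitchin's choice is
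\begin{equation}\label{hitchin}
\Psi_0=\alpha\log|z|^2+\beta\log\big(|w_0|^2+|z|^{2k}|w_1|^2\big).
\end{equation}
The two logarithms are weights of Hermitian metrics on $\mathcal O(F)$ and
$\mathcal O(E_\infty)$, so $\omega_{\Psi_0}$ lies in the class \eqref{class}.
Any other solution of \eqref{homog} differs from $\Psi_0$ by a smooth function
on $M$, and so gives a form in the same class.

\subsection{A potential by minimization}

Write $p=(p_1,\dots,p_{n+2})=(z,w_0,w_1)$, and define vectors in $\mathbb R^2$
by
\[
\ell_1=\dots=\ell_n=(1,0),\qquad \ell_{n+1}=(0,1),\qquad
\ell_{n+2}=(-k,1),\qquad c=(\alpha,\beta).
\]
The function minimized in \eqref{Phi} is then
\[
f(p,t)=\sum_j e^{\ell_j\cdot t}|p_j|^2-c\cdot t .
\]

\begin{lemma}\label{min}
For each $p\in\Omega$, the function $f(p,\cdot)$ has positive definite Hessian
and a unique minimum point $t(p)$. The functions $t(p)$ and
$\Phi(p)=f(p,t(p))$ are smooth, and $\Phi$ satisfies \eqref{homog}. Every point
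of $M$ has a representative $p$ with $t(p)=0$.
\end{lemma}

\begin{proof}
The Hessian is $\sum_j e^{\ell_j\cdot t}|p_j|^2\,\ell_j\ell_j^{T}$. It is
positive definite because the $\ell_j$ with $p_j\neq0$ span $\mathbb R^2$.
Dropping one exponential from $f$, and writing $s=t_2-kt_1$, we get
\begin{align*}
f&\ge\big(e^{t_1}|z|^2-\alpha t_1\big)+\big(e^{t_2}|w_0|^2-\beta t_2\big),\\
f&\ge\big(e^{t_1}|z|^2-(\alpha+k\beta)t_1\big)+\big(e^{s}|w_1|^2-\beta s\big).
\end{align*}
Hence $f\to+\infty$ as $|t|\to\infty$, by the first line if $w_0\ne0$ and by
the second if $w_1\neq0$. So the minimum point exists and is the only critical
point. It is smooth in $p$ by the implicit function theorem.

For $\tau=(\log|\lambda|^2,\log|\mu|^2)$ we have
$f((\lambda,\mu)\cdot p,t)=f(p,t+\tau)+c\cdot\tau$. This gives \eqref{homog}.
It also gives $t((\lambda,\mu)\cdot p)=t(p)-\tau$, which vanishes for a
suitable $(\lambda,\mu)$.
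\end{proof}

\subsection{The proof of Theorem \ref{main}}

By Lemma \ref{min}, the form $\omega_\Phi$ lies in the class \eqref{class}.
Theorem \ref{main} thus follows from the next statement.

\begin{proposition}\label{positive}
For all $\alpha,\beta>0$, the form $\omega_\Phi$ is a K\"ahler form with $H>0$.
\end{proposition}

\begin{proof}
Represent a given point of $M$ by $p$ with $t(p)=0$, so that
$\sum_j|p_j|^2\ell_j=c$. Let $G>0$ be the Hessian of $f(p,\cdot)$ at $0$. The
tangent space at $p$ to the orbit of $(\mathbb C^*)^2$ consists of the vectors
$((\ell_j\cdot\xi)\,p_j)_j$ with $\xi\in\mathbb C^2$. Its orthogonal complement
is
\[
V=\Big\{v\in\mathbb C^{n+2}:\ \sum_j v_j\bar p_j\,\ell_j=0\Big\}.
\]
Thus $v\mapsto[p+v]$, for small $v\in V$, is a holomorphic chart of $M$, and
$\Phi(p+v)$ is a potential for $\omega_\Phi$ in this chart.

For $v\in V$ the cross terms drop out of the gradient of $f(p+v,\cdot)$ at
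$0$:
\[
\nabla_tf(p+v,0)=\sum_j|p_j+v_j|^2\ell_j-c=\sum_j|v_j|^2\ell_j=:m(v).
\]
Let $t=t(p+v)$. By smoothness $t=O(|v|)$, so the Hessian of $f(p+v,\cdot)$ is
$G+O(|v|)$ on the segment from $0$ to $t$. Taylor's formula, applied to
$\nabla_tf$ and to $f$, gives
\begin{align*}
0&=m(v)+\big(G+O(|v|)\big)t,\\
\Phi(p+v)&=|p+v|^2+m(v)\cdot t+\tfrac12\,t\cdot\big(G+O(|v|)\big)t .
\end{align*}
Since $m(v)=O(|v|^2)$, the first line yields $t=-G^{-1}m(v)+O(|v|^3)$. The
second line becomes
\[
\Phi(p+v)=|p+v|^2-\tfrac12\,m(v)\cdot G^{-1}m(v)+O(|v|^5).
\]
By Lemma \ref{jet}, $\omega_\Phi$ is positive definite at $[p]$, and
\begin{equation}\label{H}
H(v)=\frac{2\,m(v)\cdot G^{-1}m(v)}{|v|^4}.
\end{equation}
Finally, the vector $\nu=(1,k+1)$ has $\nu\cdot\ell_j\ge1$ for every $j$. Hence
$\nu\cdot m(v)\ge|v|^2$, so $m(v)\neq0$ and $H(v)>0$ whenever $v\ne0$.
\end{proof}

This completes the proof of Theorem \ref{main}. Like the metrics of \cite{YZ},
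$\omega_\Phi$ is $U(n)$-invariant, because $\Phi$ depends on $z$ only through
$|z|$. The last step also gives a lower bound, similar to one that Lee
\cite{Lee} obtains for flag manifolds.

\begin{corollary}
The metric $\omega_\Phi$ satisfies $H\ge 2/\big(\alpha+(k+1)^2\beta\big)$.
\end{corollary}

\begin{proof}
By \eqref{H} and the Cauchy--Schwarz inequality, $H\ge2/(\nu\cdot G\nu)$. The
condition $t(p)=0$ says that $|z|^2=\alpha+k|w_1|^2$ and
$|w_0|^2+|w_1|^2=\beta$. Therefore
\[
\nu\cdot G\nu=|z|^2+(k+1)^2|w_0|^2+|w_1|^2\le\alpha+(k+1)^2\beta.\qedhere
\]
\end{proof}

\section{Hitchin's metrics from the power mean point of view}\label{closed}

In this section we give metrics with $H>0$ in closed form. We use the notation
of Section \ref{review}, but nothing else from Section \ref{proof}. Put
$a=\alpha$ and $b=\alpha+k\beta$, and let $\omega_{FS}=\ddb\log|z|^2$. Define a
smooth function $\theta:M\to[0,1]$ and a smooth $(1,1)$-form $\eta$ on $M$ by
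\[
\theta=\frac{|z|^{2k}|w_1|^2}{|w_0|^2+|z|^{2k}|w_1|^2},\qquad
\eta=\frac1k\,\ddb\log\big(|w_0|^2+|z|^{2k}|w_1|^2\big)-\theta\,\omega_{FS}.
\]
For a real number $N\ge1$, set
\begin{equation}\label{mean}
x=x_N=\big((1-\theta)a^N+\theta b^N\big)^{1/N},\qquad
\omega_N=x\,\omega_{FS}+\frac{dx}{d\theta}\,\eta .
\end{equation}
For $N=1$ this is Hitchin's metric $\omega_{\Psi_0}$.

\begin{proposition}\label{power}
Each $\omega_N$ is a K\"ahler form in the class \eqref{class}. If $N\ge2k+1$,
it has $H>0$.
\end{proposition}

\begin{proof}
On the dense open set $M^*=M\setminus(E_0\cup E_\infty)$ let
$\rho=\log|z|^2+\frac1k\log|w_1/w_0|^2$, and let a prime denote $d/d\rho$. Then
\[
\theta=\frac{e^{k\rho}}{1+e^{k\rho}},\qquad \theta'=k\theta(1-\theta),\qquad
\ddb\rho=\omega_{FS},\qquad
\eta=\theta'\sqrt{-1}\,\partial\rho\wedge\bar\partial\rho .
\]
So $\omega_N=\ddb u(\rho)$ on $M^*$, where $u'=x$. It follows that
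$\omega_N-\omega_1$ is $\ddb$ of the function
$\int(x_N-x_1)\,d\theta/(k\theta(1-\theta))$. This function of $\theta$ is
smooth on $[0,1]$, because $x_N-x_1$ vanishes at both ends. Hence $\omega_N$ is
closed and lies in the class \eqref{class}. The form $\eta$ is semipositive on
$M$ by continuity, and its definition shows that it is positive on each fiber.
As $x$ and $dx/d\theta$ are positive, $\omega_N$ is K\"ahler.

Next we derive the usual curvature formula of Calabi's ansatz (compare
\cite{YZ}). In the chart $z=(1,\xi)$, $(w_0,w_1)=(1,e^{k\zeta})$ we have
$\rho=\zeta+\bar\zeta+\log(1+|\xi|^2)$. By $U(n)$-invariance we may work at
$\xi=0$, where the metric is $\operatorname{diag}(x',x,\dots,x)$. For
$v=(v_0,\hat v)\in\mathbb C\times\mathbb C^{n-1}$, the chain rule gives
\begin{gather*}
u_{vv\bar\zeta}=x''v_0^2,\qquad u_{vv\bar\xi_j}=2x'v_0\hat v_j,\\
u_{vv\bar v\bar v}=x'''|v_0|^4+4x''|v_0|^2|\hat v|^2+2(x'-x)|\hat v|^4 .
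\end{gather*}
By \eqref{curv},
\[
R_{v\bar vv\bar v}=-x'(\log x')''|v_0|^4-4x(\log x)''|v_0|^2|\hat v|^2
+2(x-x')|\hat v|^4 .
\]
Let $q=x'/x$, and let a dot denote $d/d(\log x)$. Then $(\log x)''=q\dot q$ and
$(\log x')''=q(\dot q+\ddot q)$. For a unit vector $v$, with
$s=x'|v_0|^2\in[0,1]$, we obtain
\begin{equation}\label{quad}
xH(v)=As^2-4\dot q\,s(1-s)+C(1-s)^2,\qquad A=-\ddot q-\dot q,\quad C=2(1-q).
\end{equation}

Now put $X=x^N$, $Y=(ab/x)^N$ and $\kappa=k/(b^N-a^N)$. From \eqref{mean} we
have $X'=\kappa(X-a^N)(b^N-X)$, and therefore
\[
Nq=\kappa(a^N+b^N-X-Y),\qquad \dot q=\kappa(Y-X),\qquad
-\ddot q=N\kappa(X+Y).
\]
On the closed interval $a\le x\le b$ both $X$ and $Y$ are at least $a^N$, so
\[
-\ddot q>N|\dot q|,\qquad
Nq+|\dot q|=\kappa\big(a^N+b^N-2\min(X,Y)\big)\le k .
\]
Let $N\ge2k+1$. The first inequality gives $A>2k|\dot q|$. Since $q\geq0$, the
second gives $C>0$ and $C\ge2|\dot q|/k$. Thus $A>0$ and $AC>4\dot q^{\,2}$, so
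the right side of \eqref{quad} is positive on the compact set
$(x,s)\in[a,b]\times[0,1]$. Hence $H$ has a positive lower bound on $M^*$, and
by continuity on $M$.
\end{proof}

\end{document}
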